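\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Norm}{Norm}
\newcommand{\legendre}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Prime Values of the Tau-Function and Units in Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dembner and Jain proved that Ramanujan's tau-function omits $\pm\ell$ for every odd prime $\ell<100$, and $\pm5^m$ for every $m\ge1$. We give a proof in which every calculation can be done by hand. It uses neither linear forms in logarithms nor the primitive divisor theorem, and it quotes no solution of a Thue or hyperelliptic equation. The inputs are the classical congruences for $\tau(n)$, textbook class field theory, and standard tables of cyclotomic class numbers.
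\end{abstract}

\section{Introduction and Statement of Results}

Ramanujan's function $\tau(n)$ is defined by the expansion
\[
q\prod_{n=1}^\infty(1-q^n)^{24}=\sum_{n=1}^\infty\tau(n)q^n=q-24q^2+252q^3-1472q^4+4830q^5-\cdots .
\]
Lehmer asked whether it omits the value $0$, and the same question can be asked of any integer. Murty, Murty and Shorey \cite{MMS} showed that each odd integer is attained only finitely often, and Lygeros and Rozier \cite{LR} excluded $\pm1$ for $n>1$. Balakrishnan, Craig, Ono and Tsai (\cite{BCO}, \cite{BCOT}) excluded several small primes, and more under the Generalized Riemann Hypothesis. Dembner and Jain \cite{DJ} then obtained the following theorem, of which we give a simpler proof.

\begin{theorem}\label{main}
Let $\ell<100$ be an odd prime. Then $|\tau(n)|\ne\ell$ for all $n\ge1$.
\end{theorem}

Their result on powers of $5$ follows from it in a few lines.

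\begin{theorem}\label{five}
We have $|\tau(n)|\ne5^m$ for all $m,n\ge1$.
\end{theorem}

The proof of Theorem \ref{main} in \cite{DJ} starts from the primitive divisor theorem of Bilu, Hanrot and Voutier \cite{BHV}. It then uses the solution of $Y^2=X^{11}\pm\ell$ in \cite{BMS} and \cite{Barros}, a sieve of recurrence sequences up to index $10^{300}$, the Bugeaud--Gy\H{o}ry bounds \cite{BG}, and the solution by computer of Thue equations of degree up to $48$. Bennett, Gherga, Patel and Siksek \cite{BGPS} extended the theorem to powers of $\ell$, using Frey curves and Thue--Mahler equations. Lakein and Larsen \cite{LL} showed that congruences can replace Diophantine equations for many composite values, and larger primes were studied by Lin and Ma \cite{LM} and by Goto \cite{Goto}.

Congruences leave one difficulty untouched: all of them allow $\tau(p^{\ell-1})=\ell$, since this is the value produced by the Hecke recurrence when $(\tau(p),p^{11})$ is replaced by $(2,1)$. Every earlier proof known to us excludes this equation through Baker's theory and machine computation. The shortest treatment is in \cite[\S2.1]{BCO}, which quotes \cite{BHV} for $\ell\ge5$ and the list of integer points on $Y^2=X^{11}+3$ for $\ell=3$. Our main contribution is a direct argument for this equation.

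In Section \ref{sec:prelim} we state what we quote, and reduce to the case $n=p^{d-1}$. In Section \ref{sec:elem} we show that only $\tau(p^{\ell-1})=\ell$ survives local considerations, and we dispose of $\ell=5$. Section \ref{sec:cyc} treats all $\ell\ge7$ at once. A solution gives a unit of $\bbQ(\zeta_\ell)$ which must be a square. Because $p$ is \emph{prime}, the conjugates of its square root then yield a nonzero integer divisible by a power of $p$ larger than itself. Section \ref{sec:three} treats $\ell=3$ by a descent on units, and Section \ref{sec:proofs} completes the proofs.

Several of the ideas have precedents. The congruence sieve follows \cite{BCO} and \cite{LL}, and the strength of the modulus $23$ was also exploited by Xiong \cite{Xiong}. Our use of quadratic reciprocity is in the tradition of Chao Ko, Terjanian and Rotkiewicz (see \cite{Rot}), and the argument for $\ell=5$ is Cohn's \cite{Cohn}. Section \ref{sec:cyc} can be viewed as Runge's method on a covering curve. Section \ref{sec:three} combines an analogue of Kummer's lemma with the approach of Delone, Nagell and Skolem to binomial units.

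\section{Preliminaries}\label{sec:prelim}

We first collect the facts about $\tau(n)$ that we need, and then those about number fields.

\subsection{Values of the Tau-Function}

By Mordell's theorem, $\tau$ is multiplicative, and its values at the powers of a prime $p$ obey a recurrence. We write
\[
a=\tau(p),\qquad Q=p^{11},\qquad D=a^2-4Q,\qquad u_0=0,\qquad u_j=\tau(p^{j-1}),
\]
so that $u_{j+1}=au_j-Qu_{j-1}$. If $\alpha,\beta$ are the roots of $X^2-aX+Q$, then
\begin{equation}\label{binom}
u_j=\frac{\alpha^j-\beta^j}{\alpha-\beta}=\sum_{0\le i<j/2}\binom{j}{2i+1}\Big(\frac a2\Big)^{j-1-2i}\Big(\frac D4\Big)^i,
\end{equation}
and $u_i\mid u_j$ whenever $i\mid j$. Put $\sigma_k(n)=\sum_{e\mid n}e^k$.

\begin{theorem}[Ramanujan, Wilton, Kolberg; see \cite{SwD}]\label{cong}
The following hold.
\begin{enumerate}
\item $\tau(n)$ is congruent to $n\sigma_1(n)$ modulo $30$, to $n\sigma_3(n)$ modulo $7$, and to $\sigma_{11}(n)$ modulo $691$.
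\item If $n\equiv1\pmod 8$, then $\tau(n)\equiv\sigma_{11}(n)\pmod{2^{11}}$.
\item Modulo $23$ we have $\tau(23)\equiv1$. For a prime $p\ne23$, we have $\tau(p)\equiv0$ if $\legendre{p}{23}=-1$, $\tau(p)\equiv2$ if $p$ has the form $x^2+23y^2$, and $\tau(p)\equiv-1$ otherwise.
\end{enumerate}
\end{theorem}

In particular $a$ is even, and hence so is $u_j$ for even $j$. The next lemma does not claim that $n$ itself is a prime power. We therefore do not have to exclude the values $\pm1$, which is where \cite{BHV} first enters the earlier proofs.

\begin{lemma}\label{reduce}
Suppose that $|\tau(n)|=\ell$ is an odd prime. Then there are a prime $p\ge7$ with $p\nmid a\ell$ and an odd integer $d\ge3$ such that $u_d=\pm\ell$ and one of the following holds:
\begin{enumerate}
\item $\ell\mid D$ and $d=\ell$;
\item $\ell\nmid D$, and $d$ is the order of $\alpha/\beta$ in $\bbF_{\ell^2}^\times$, which divides $\ell-\legendre{D}{\ell}$.
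\end{enumerate}
\end{lemma}

\begin{proof}
By multiplicativity, $u_d=\pm\ell$ for some $p$ and $d$. Take $d$ minimal for this $p$. It is odd and at least $3$. If $p\mid a$, then $p^2\mid u_d$ by the recurrence. So $p\nmid a$, and the congruence modulo $30$ gives $p\ge7$. Since $u_d\equiv a^{d-1}\pmod p$, we have $p\ne\ell$.

By \eqref{binom}, the indices $j$ with $\ell\mid u_j$ are the multiples of an integer $e$, where $e=\ell$ if $\ell\mid D$, and $e$ is the order of $\alpha/\beta$ otherwise. In the latter case Frobenius fixes or inverts $\alpha/\beta$ according to the sign of $\legendre D\ell$, so $e\mid\ell-\legendre D\ell$. Finally $\ell\mid u_e\mid u_d$, so $e=d$ by minimality.
\end{proof}

\subsection{Class Numbers}

We use the Hilbert class field and the basic properties of Hilbert symbols, including the product formula (see \cite[Ch.~XIV]{Serre}). The quadratic Hilbert symbol at a place $v$ is written $(x,y)_v$. The maximal real subfield of an abelian field $K$ is written $K^+$.

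\begin{theorem}\label{classno}
The following hold.
\begin{enumerate}
\item If $\ell<100$ is an odd prime other than $29$, then $\bbQ(\zeta_\ell)$ has odd class number.
\item The fields $\bbQ(\sqrt3)$, $\bbQ(\zeta_{11})$, $\bbQ(\zeta_{29})^+$ and $\bbQ(\zeta_{132})^+$ have class number $1$, and $\bbQ(\sqrt{-23})$ has class number $3$.
\end{enumerate}
\end{theorem}

Part (1) goes back to Kummer, who computed the relative class numbers for $\ell<100$ and showed that they have the same parity as the class numbers; see \cite[Ch.~10 and Tables]{Wash}. For the two real cyclotomic fields see \cite{vdL}, or the same tables.

\begin{theorem}[Chevalley; see {\cite[Ch.~13, \S4]{Lang}}]\label{chev}
Let $M/L$ be a cyclic extension of number fields with group $G$. Let $U$ be the unit group of $L$, and let $e_v$ be the ramification index of the place $v$ of $L$. Then
\[
|\Cl(M)^G|=\frac{|\Cl(L)|\prod_v e_v}{[M:L]\,[U:U\cap\Norm_{M/L}M^\times]}.
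\]
\end{theorem}

\section{Elementary Results}\label{sec:elem}

From here to the end of Section \ref{sec:three}, we suppose that Theorem \ref{main} fails for $\ell$. We take $p$ and $d$ from Lemma \ref{reduce}, and put $N=u_d=\pm\ell$. In this section we determine $d$ and $N$, show that $p-1$ is divisible by a large power of $2$, and exclude $\ell=5$.

\begin{proposition}\label{sieve}
We have $\ell\mid D$ and $d=N=\ell$. If $\ell=3$, then moreover $a\equiv2\pmod{23}$.
\end{proposition}

\begin{proof}
Modulo $23$, the pair $(a,Q)$ is $(1,0)$, $(0,-1)$, $(-1,1)$ or $(2,1)$. The recurrence gives, respectively,
\begin{equation}\label{mod23}
N\equiv1,\quad 1,\quad \legendre d3,\quad d\pmod{23}.
\end{equation}

Suppose that case (1) of Lemma \ref{reduce} holds. Then $\ell\nmid a$. If $\ell\ge5$, then \eqref{binom} gives $N\equiv\ell(a/2)^{\ell-1}\equiv\ell\pmod{\ell^2}$, so $N=\ell$. If $\ell=3$, then \eqref{mod23} gives $N=3$ and $a\equiv2\pmod{23}$.

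It remains to exclude case (2), in which $N\equiv\pm1\pmod{2d}$ and so $d\le49$. The first three alternatives in \eqref{mod23} force $\ell\in\{23,47\}$, and leave
\[
(d,N)=(3,\pm23),\ (3,47),\ (23,\pm47).
\]
In the last alternative, $N=d+46k$ with $1\le|k|\le3$, and $d$ divides $46|k|\pm1$. As $137$ and $139$ are prime, either $|k|=1$ and $d\in\{3,5,9,15,45,47\}$, or $|k|=2$ and $d\in\{3,7,13,31\}$. Since $|N|$ is a prime below $100$, this leaves
\[
(d,N)=(15,61),\ (3,-43),\ (5,-41),\ (9,-37),\ (15,-31),\ (3,-89),\ (13,-79),\ (31,-61).
\]
Theorem \ref{cong}(1), applied to $n=p^{d-1}$, removes eleven of these thirteen pairs:
\begin{center}
\begin{tabular}{r|l|l}
modulus & condition & pairs removed\\ \hline
$3$ & $N\equiv d$ if $p\equiv1$, and $N\equiv1$ if $p\equiv-1$ & $(3,23)$, $(3,47)$, $(3,-43)$, $(9,-37)$,\\
 & & $(15,-31)$, $(13,-79)$, $(31,-61)$\\
$5$ & $N\equiv0$ or $1$ if $d=5$ & $(5,-41)$\\
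$7$ & $N$ is a square or $d$ times a square & $(23,47)$, $(15,61)$\\
$691$ & $4N-3\equiv(2Q+1)^2$ if $d=3$ & $(3,-89)$
\end{tabular}
\end{center}
For the last line, note that $\legendre{-359}{691}=\legendre{691}{359}=\legendre{-27}{359}=-1$.

\emph{The pair $(3,-23)$.} Here $a^2+23=p^{11}$, so $(a+\sqrt{-23})$ is the $11$-th power of an ideal of norm $p$. That ideal is principal, because the class number is $3$. Thus $4p=x^2+23y^2$, and reduction modulo $8$ shows that $x$ and $y$ are even. Theorem \ref{cong}(3) now gives $a\equiv2$, and so $N\equiv3\pmod{23}$, which is false.

\emph{The pair $(23,-47)$.} We claim that the five numbers $g_c=a^2-cQ$, $0\le c\le4$, are nonzero squares modulo $47$. The order of $\alpha/\beta$ is $23$, which does not divide $48$, so $g_4=D$ is a nonzero square. Since this order is odd, $Q=\beta^2(\alpha/\beta)$ is a nonzero square and $g_0=a^2$ is nonzero.

Let $c\in\{1,2,3\}$. Regard $u_{23}$ as a polynomial in $a^2$ and $Q$. When $a^2=cQ$, the numbers $\alpha/\sqrt Q$ and $\beta/\sqrt Q$ are mutually inverse $24$-th roots of unity, so the polynomial takes the value $-Q^{11}$. Hence $47\equiv Q^{11}$ and $47c\equiv(aQ^5)^2\pmod{g_c}$. It follows that $47\nmid g_c$, and that $(g_c,47c)_v=1$ at every place $v\ne2,3,47$.

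By the first line of the table, $p\equiv-1\pmod3$, and so $3\mid a$. By Theorem \ref{cong}(2),
\[
-48\equiv Q(Q+1)(1+Q^2+\dots+Q^{20}),\qquad a^2=u_3+Q\equiv(Q+1)^2\pmod{2^{11}},
\]
so $16$ divides $Q+1$ and $a$. Thus $g_c/c$ and $-47$ are both $1$ modulo $24$, and are squares in $\bbQ_2$ and $\bbQ_3$. For $v=2,3$ we get $(g_c,47c)_v=(c,-c)_v=1$. The product formula gives $\legendre{g_c}{47}=1$, proving the claim.

The numbers $g_c/Q$ are therefore five consecutive nonzero squares modulo $47$. There is no such run, because $5,10,15,20,23,26,30,35,40,45$ are nonresidues.
\end{proof}

From now on we write $\ell=2m+1$.

\begin{lemma}\label{twoadic}
We have $p\equiv1\pmod{2^7}$. If $m$ is odd, then $p\equiv1\pmod{2^{11}}$.
\end{lemma}

\begin{proof}
By Theorem \ref{cong}(2), $S=1+Q+\dots+Q^{2m}$ is congruent to $\ell$ modulo $2^{11}$. In the product $S-1=Q(Q+1)(1+Q^2+\dots+Q^{2m-2})$, the last factor has the same $2$-adic order as $m$. Hence $\ord_2(Q+1)=1$, that is, $Q=1+y$ with $4\mid y$. Now
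\[
S-\ell=\ell my\left(1+\sum_{i=3}^{\ell}\binom{\ell-2}{i-2}\frac{2y^{i-2}}{i(i-1)}\right),
\]
and the bracket is a $2$-adic unit. So $2^{11}\mid my$. Finally, $\ord_2(y)=\ord_2(p-1)$, and $32\nmid m$ because $65$ is not prime.
\end{proof}

\begin{proposition}\label{ell5}
We have $\ell\ne5$.
\end{proposition}

\begin{proof}
The equation $u_5=a^4-3a^2Q+Q^2=5$ reads $(2Q-3a^2)^2=5(a^4+4)$. So $a^4-5y^2=-4$ for an integer $y$, and $a^2$ is a classical Lucas number $L_n$ with $n$ odd and positive. If $n>3$, write $n=n_0+2kr$, where $n_0\in\{1,3\}$, $r$ is odd, and $k\ge2$ is a power of $2$. The identity $L_{j+2k}+L_j=L_kL_{j+k}$ shows that $a^2$ is congruent modulo $L_k$ to $-L_{n_0}$, which is $-1$ or $-4$. This is impossible, since $L_k\equiv3\pmod4$. As $a$ is even, we are left with $a^2=4$ and $Q\in\{1,11\}$, contrary to $Q=p^{11}$.
\end{proof}

\section{Square Roots of Units}\label{sec:cyc}

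In this section we suppose that $\ell\ge7$. We first produce a unit and show that it is a square, and then compare the conjugates of its square root.

Put $\zeta=e^{2\pi i/\ell}$, $K=\bbQ(\zeta)$ and $\lambda_j=2-\zeta^j-\zeta^{-j}$. The numbers $\lambda_1<\dots<\lambda_m$ are positive, and their sum and product both equal $\ell$. We have
\[
\ell=u_\ell=\prod_{j=1}^m(\alpha-\zeta^j\beta)(\alpha-\zeta^{-j}\beta)=\prod_{j=1}^m(D+\lambda_jQ).
\]
Since $4\ell\mid D$, the numbers $\eta_j=Q+D/\lambda_j$ are conjugate algebraic integers with product $1$. Thus $\eta=\eta_1$ is a unit, and $D<0$ because $Q>1$. By Lemma \ref{twoadic}, $\eta\equiv1\pmod4$.

\begin{lemma}\label{square}
The unit $\eta$ is a square in $K^+$.
\end{lemma}

\begin{proof}
The polynomial $X^2-X+(1-\eta)/4$ is integral with discriminant $\eta$, so adjoining $\sqrt\eta$ causes no ramification at finite places. If $\ell\ne29$, then Theorem \ref{classno}(1) gives $\eta=\kappa^2$ with $\kappa\in K$. We have $\bar\kappa=\pm\kappa$ and $\bar\kappa\equiv\kappa\pmod{1-\zeta}$, so the unit $\kappa$ is real.

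If $\ell=29$, then $K^+$ has class number $1$, and it suffices to show that $\eta$ is totally positive. Its negative conjugates are $\eta_1,\dots,\eta_t$ for some $0\le t\le14$, and $t$ is even because the norm is $1$. If $t>0$, choose $c\in\{1,2,4\}$ with $8/c\le t<16/c$, and consider the unit $\rho=\zeta^c+\zeta^{-c}$. Its conjugate $2\cos(2\pi cj/29)$ is positive for $1\le j<8/c$ and negative for $8/c\le j\le t$. So $(\rho,\eta)_v=-1$ at an odd number of real places of $K^+$. At finite places the symbol is $1$, since units are norms in unramified extensions. This contradicts the product formula.
\end{proof}

\begin{proposition}\label{ell7}
The case $\ell\ge7$ does not occur.
\end{proposition}

\begin{proof}
Let $\omega=(\zeta^m-\zeta^{-m})\sqrt\eta\in K$. For $j\in(\bbZ/\ell\bbZ)^\times$, let $\omega_j$ be its image under $\zeta\mapsto\zeta^j$. Then $\omega_{-j}=\overline{\omega_j}=-\omega_j$ and $\omega_j^2=-(D+\lambda_jQ)$. In particular,
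\begin{equation}\label{omega}
|\omega_j|^2<\lambda_jQ,\qquad \omega_j^2\equiv-a^2\pmod Q.
\end{equation}
Work in the local ring at one prime of $K$ above $p$. There $2\omega_1$ is a unit, so $\omega_j\equiv\pm\omega_1\pmod Q$ for exactly one choice of sign. The set $H$ of indices $j$ with the plus sign contains exactly one element of each pair $\{j,-j\}$.

Let $r_c$ be the number of $j\in H$ with $cj\in H$. Gauss's lemma says that $\legendre c\ell=(-1)^{m-r_c}$. Since $m\ge3$, there are both residues and nonresidues other than $\pm1$, so $r_c\ne m/2$ for some $c\ne\pm1$. As $r_{-c}=m-r_c$, we may assume that $2r_c>m$.

Consider the rational integer
\[
R=\Norm_{K/\bbQ}(\omega_1-\omega_c)=\prod_j(\omega_j-\omega_{cj}).
\]
It is nonzero because $\lambda_1\ne\lambda_c$. In the local ring, $2r_c$ of its factors are divisible by $Q$. Since $Q$ is a power of the single prime $p$, it follows that $Q^{2r_c}$ divides $R$ in $\bbZ$. On the other hand, \eqref{omega} and the inequality of the means give
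\[
|R|\le\Big(\frac1{2m}\sum_j|\omega_j-\omega_{cj}|^2\Big)^m\le\Big(\frac2m\sum_j|\omega_j|^2\Big)^m<\Big(\frac{4\ell Q}{m}\Big)^m<2\,(8Q)^m.
\]
Therefore
\[
p^{11(2r_c-m)}<2^{3m+1}.
\]
If $m$ is even, then $2r_c-m\ge2$ and $m\le48$, so $p^{22}<2^{145}$ and $p<2^7$. If $m$ is odd, then $m\le41$, so $p^{11}<2^{124}$ and $p<2^{12}$. Both conclusions contradict Lemma \ref{twoadic}, as $2^{11}+1$ is divisible by $3$.
\end{proof}

\section{The Equation $a^2-3=p^{11}$}\label{sec:three}

In this section we suppose that $\ell=3$, so that $a^2-3=p^{11}$. We first show that $(a,p)$ is $11$-adically close to the trivial solution $(2,1)$. We then prove an analogue of Kummer's lemma, and use it to exclude such solutions.

Put $F=\bbQ(\sqrt3)$, with fundamental unit $\varepsilon=2+\sqrt3$ and conjugation $z\mapsto z'$. The prime $11$ splits in $F$, and $27^2\equiv3\pmod{121}$. Since $3^5\equiv1\pmod{121}$, the set of $11$-th powers modulo $121$ is
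\[
T=\{0,\pm1,\pm3,\pm9,\pm27,\pm81\}.
\]

\begin{lemma}\label{close}
We have $a+\sqrt3=\varepsilon\pi^{11}$ with $\pi=x+y\sqrt3\in\bbZ[\sqrt3]$. For some $k\ge1$, we have $x\equiv1\pmod{11^k}$ and $\ord_{11}(y)=k$.
\end{lemma}

\begin{proof}
The factors $a\pm\sqrt3$ of $p^{11}$ are coprime, so $a+\sqrt3=\varepsilon^s\pi^{11}$ with $0\le s\le10$. Reduce modulo $23$ by $\sqrt3\mapsto7$. Since $a\equiv2$, we obtain $9\equiv\pm9^s$. As $9$ has order $11$, it follows that $s=1$.

Now reduce the equation and its conjugate modulo $121$ by $\sqrt3\mapsto27$. This gives
\[
a+27\in29T=\{0,\pm19,\pm29,\pm34,\pm50,\pm57\},\qquad a-27\in25T=\{0,\pm17,\pm25,\pm32,\pm46,\pm51\}.
\]
Comparing the lists, we find that $a\equiv2$ or $44\pmod{121}$.

Suppose that $11\mid a$, and put $g=p+3$ and $f=p^4-p^3+p^2-p+1$. Then $11\mid g$. If $121\mid g$, then $a^2\equiv3-3^{11}\equiv-121\pmod{11^3}$, which is impossible. So $\ord_{11}(g)=1$. Since $f\mid p^{10}-1$, and by expanding $f$ at $p=-3$, we have
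\[
g\equiv a^2\pmod f,\qquad f\equiv121-142g\pmod{g^2}.
\]
Thus an odd prime $v\ne11$ divides at most one of $f$ and $g$, and the other is then a square modulo $v$. Also $f>0$, and $f\equiv1\pmod8$ by Lemma \ref{twoadic}. Hence $(f,g)_v=1$ at every place $v\ne11$. But $f\equiv g\pmod{121}$, so $(f,g)_{11}=(g,g)_{11}=\legendre{-1}{11}=-1$. This contradicts the product formula.

Since $a\ne2$, we can therefore write $a-2=11^{k+1}t$ with $k\ge1$ and $11\nmid t$. Then $\pi^{11}-1=11^{k+1}t(2-\sqrt3)$. As $11$ splits, $\pi\equiv\pi^{11}\equiv1\pmod{11}$, and so $1+\pi+\dots+\pi^{10}\equiv11\pmod{121}$. It follows that $\pi\equiv1+11^kt(2-\sqrt3)\pmod{11^{k+1}}$.
\end{proof}

Let $\zeta$ be a primitive $11$-th root of unity, and let $\theta$ be the real $11$-th root of $\varepsilon^2$. Put $L=F(\zeta)$ and $M=L(\theta)$. The extension $M/L$ is cyclic of degree $11$, with generator $\sigma\colon\theta\mapsto\zeta\theta$, and it is unramified outside $11$. The field $M$ has an involution
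\[
\iota\colon\quad\sqrt3\mapsto-\sqrt3,\qquad\zeta\mapsto\zeta^{-1},\qquad\theta\mapsto\theta^{-1},
\]
which commutes with $\sigma$.

\begin{lemma}\label{kummer}
The following hold.
\begin{enumerate}
\item The primes of $M$ above $11$ have ramification index $110$ over $\bbQ$ and residue field $\bbF_{11}$.
\item If a unit $\mu$ of $M$ is fixed by $\iota$ and $\mu\equiv1\pmod{11(1-\zeta)}$, then $\mu$ is an $11$-th power in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $L$ has two primes above $11$, each with completion $\bbQ_{11}(\zeta)$. At either one, $\varepsilon\equiv29^{\pm1}\pmod{121}$. Since $29\notin T$, we have $\varepsilon^{10}\not\equiv1\pmod{121}$. A unit of $\bbQ_{11}$ which is a norm from $\bbQ_{11}(\zeta^{1/11})$ is $1$ modulo $121$, so $\varepsilon$ is not a norm from $\bbQ_{11}(\zeta^{1/11})$ to $\bbQ_{11}(\zeta)$. By skew-symmetry of the $11$-th power Hilbert symbol, the unit $\zeta$ is not a norm from $\bbQ_{11}(\zeta,\theta)$ to $\bbQ_{11}(\zeta)$. In particular both primes ramify in $M/L$, which proves (1).

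Let $A_L$ and $A_M$ be the $11$-parts of the class groups, and let a superscript minus denote the subgroup on which $\iota$ acts by $-1$. Let $c$ be complex conjugation on $L$. Its fixed field has index $2$ in $\bbQ(\zeta_{132})^+$, and the fixed field of $c\iota$ is $\bbQ(\zeta)$. Both have class number prime to $11$ by Theorem \ref{classno}(2), so $1+c$ and $1+c\iota$ annihilate $A_L$. Their sum acts as $2$ on $A_L^-$, whence $A_L^-=0$.

Since $\zeta$ is not a norm, the unit index in Theorem \ref{chev} is divisible by $11$. Therefore
\[
|A_M/(\sigma-1)A_M|=|A_M^{\langle\sigma\rangle}|\le|A_L|.
\]
The norm map $A_M/(\sigma-1)A_M\to A_L$ is onto because $M/L$ is ramified, so it is an isomorphism. It commutes with $\iota$, and thus $A_M^-=(\sigma-1)A_M^-$. As $\sigma-1$ is nilpotent on $A_M$, we conclude that $A_M^-=0$.

Now let $\mu$ be as in (2). The polynomial $\big((1+(1-\zeta)X)^{11}-\mu\big)/(1-\zeta)^{11}$ is monic and integral with unit discriminant, so $M(\mu^{1/11})/M$ is unramified. Since $\iota$ fixes $\mu$ and inverts $\zeta$, it acts by $-1$ on the Galois group of this extension. That group is therefore a quotient of $A_M^-$, and is trivial.
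\end{proof}

\begin{proposition}\label{ell3}
The case $\ell=3$ does not occur.
\end{proposition}

\begin{proof}
With $\pi$ and $k$ as in Lemma \ref{close}, put
\[
\xi=\frac{\theta\pi-\pi'}{\theta-1}=\pi+\frac{2\sqrt3\,y}{\theta-1}.
\]
The norms of $\theta-1$ and $\theta\pi-\pi'$ to $L$ are $\varepsilon^2-1$ and $\varepsilon^2\pi^{11}-\pi'^{11}$, and both equal $2\sqrt3\,\varepsilon$. So $\theta-1$ divides $2\sqrt3$, and $\xi$ is a unit with $\xi\equiv1\pmod{11^k}$. Let $\ord$ be the valuation at any prime of $M$ above $11$, normalized by $\ord(11)=1$. Then
\begin{equation}\label{level}
\ord(\sigma\xi-\xi)=\ord\left(\frac{2\sqrt3\,y\,\theta(1-\zeta)}{(\zeta\theta-1)(\theta-1)}\right)=k+\frac1{10}.
\end{equation}

The unit $\xi$ lies in the fixed field $E$ of $\iota$ in $F(\theta)$. We have $[E:\bbQ]=11$ and $[M:E]=20$. By Lemma \ref{kummer}(1), the prime $11$ is totally ramified in $E$. The completion has degree $11$ over $\bbQ_{11}$, so it does not contain $\zeta$.

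Suppose that $\mu$ is a unit of $E$ with $\mu\equiv1\pmod{11^i}$, where $i\ge2$. By Lemma \ref{kummer}(2) it has an $11$-th root in $M$, and taking norms shows that it has one in $E$. Such roots are unique in the completion, so this one is $\exp(\frac1{11}\log\mu)$, which is $1$ modulo $11^{i-1}$. Applying this $k-1$ times, we obtain
\[
\xi=\delta^{11^{k-1}},\qquad\delta\in E,\qquad\delta\equiv1\pmod{11}.
\]

The unit $\Theta=\sigma\delta/\delta$ is fixed by $\iota$ and is $1$ modulo $11$. Raising such a number to the $11$-th power increases the order of its difference from $1$ by exactly one. So \eqref{level} gives $\ord(\Theta-1)=11/10$ at every prime above $11$. By Lemma \ref{kummer}(2) once more, $\Theta=\gamma^{11}$ with $\gamma\in M$, and
\[
\sum_{j=0}^{10}\ord(\gamma-\zeta^j)=\frac{11}{10}.
\]
Some term is at least $1/10=\ord(\zeta-1)$, and hence all are. The residue field is $\bbF_{11}$, so $(\gamma-1)/(\zeta-1)$ has the same residue as some integer $j$, and thus as $(\zeta^j-1)/(\zeta-1)$. For this $j$ the term exceeds $1/10$, a contradiction.
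\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{five}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
If $|\tau(n)|=\ell$, then Lemma \ref{reduce} and Proposition \ref{sieve} give a prime $p$ with $\tau(p^{\ell-1})=\ell$. Propositions \ref{ell3}, \ref{ell5} and \ref{ell7} exclude this for $\ell=3$, $\ell=5$ and $7\le\ell<100$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
If the theorem fails, then for some prime $p$ and some odd $d\ge3$, the number $|u_d|$ is a power of $5$ greater than $1$.

Suppose that $p\ne5$. By Theorem \ref{cong}(1), $5$ divides $1+p+\dots+p^{d-1}$. Since $d$ is odd, this forces $p\equiv1\pmod5$ and $5\mid d$. Hence $5\mid u_5\mid u_d$. But $4u_5=(2a^2-3Q)^2-5Q^2$ is not divisible by $25$. So $u_5=\pm5$, contrary to Theorem \ref{main}.

If $p=5$, then $a=4830$, and \eqref{binom} gives $u_d=5^{d-1}w$, where
\[
w=\sum_{0\le i<d/2}\binom d{2i+1}483^{d-1-2i}(483^2-5^9)^i\equiv966^{d-1}\equiv1\pmod5.
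\]
So $w=1$. Let $s=\ord_2(d-1)$. As $4\mid483^2-5^9$, a term with $i\ge1$ has $2$-adic order at least $s-\ord_2(2i)+2i\ge s+1$. Therefore $w\equiv483^{d-1}d\equiv d\not\equiv1\pmod{2^{s+1}}$, a contradiction.
\end{proof}

\begin{remark}
The hypothesis $\ell<100$ enters through the list in Proposition \ref{sieve}, through Theorem \ref{classno}(1), and through the numerical bounds in Lemma \ref{twoadic} and Proposition \ref{ell7}. The argument relies on the special congruences for $\tau(n)$, and does not address the results of \cite{DJ} on general newforms.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCO} J.~S. Balakrishnan, W. Craig and K. Ono, \emph{Variations of Lehmer's conjecture for Ramanujan's tau-function}, J. Number Theory 237 (2022); arXiv:2005.10345.

\bibitem{BCOT} J.~S. Balakrishnan, W. Craig, K. Ono and W.-L. Tsai, \emph{Variants of Lehmer's speculation for newforms}, arXiv:2005.10354.

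\bibitem{Barros} C. Barros, \emph{On the Lebesgue--Nagell equation and related subjects}, Ph.D. thesis, University of Warwick, 2010.

\bibitem{BGPS} M.~A. Bennett, A. Gherga, V. Patel and S. Siksek, \emph{Odd values of the Ramanujan tau function}, Math. Ann. 382 (2022); arXiv:2101.02933.

\bibitem{BHV} Yu. Bilu, G. Hanrot and P.~M. Voutier, \emph{Existence of primitive divisors of Lucas and Lehmer numbers}, J. Reine Angew. Math. 539 (2001), 75--122.

\bibitem{BG} Y. Bugeaud and K. Gy\H{o}ry, \emph{Bounds for the solutions of Thue--Mahler equations and norm form equations}, Acta Arith. 74 (1996), 273--292.

\bibitem{BMS} Y. Bugeaud, M. Mignotte and S. Siksek, \emph{Classical and modular approaches to exponential Diophantine equations II. The Lebesgue--Nagell equation}, Compos. Math. 142 (2006), 31--62.

\bibitem{Cohn} J.~H.~E. Cohn, \emph{Square Fibonacci numbers, etc.}, Fibonacci Quart. 2 (1964), 109--113.

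\bibitem{DJ} S. Dembner and V. Jain, \emph{Hyperelliptic curves and newform coefficients}, J. Number Theory 225 (2021).

\bibitem{Goto} A. Goto, \emph{On some values which do not belong to the image of Ramanujan's tau-function}, preprint.

\bibitem{LL} K. Lakein and A. Larsen, \emph{Some remarks on small values of $\tau(n)$}, arXiv:2107.03556.

\bibitem{Lang} S. Lang, \emph{Cyclotomic Fields I and II}, Graduate Texts in Mathematics 121, Springer, 1990.

\bibitem{LM} W. Lin and W. Ma, \emph{On values of Ramanujan's tau function involving two prime factors}, Ramanujan J. (2024).

\bibitem{vdL} F.~J. van der Linden, \emph{Class number computations of real abelian number fields}, Math. Comp. 39 (1982), 693--707.

\bibitem{LR} N. Lygeros and O. Rozier, \emph{Odd prime values of the Ramanujan tau function}, Ramanujan J. 32 (2013), 269--280.

\bibitem{MMS} M.~R. Murty, V.~K. Murty and T.~N. Shorey, \emph{Odd values of the Ramanujan $\tau$-function}, Bull. Soc. Math. France 115 (1987), 391--395.

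\bibitem{Rot} A. Rotkiewicz, \emph{Applications of Jacobi's symbol to Lehmer's numbers}, Acta Arith. 42 (1983), 163--187.

\bibitem{Serre} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{SwD} H.~P.~F. Swinnerton-Dyer, \emph{On $\ell$-adic representations and congruences for coefficients of modular forms}, in Modular Functions of One Variable III, Lecture Notes in Mathematics 350, Springer, 1973, 1--55.

\bibitem{Wash} L.~C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.

\bibitem{Xiong} B. Xiong, \emph{Prime values of Ramanujan's tau function}, arXiv:2311.12073.

\end{thebibliography}

\end{document}
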